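\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Reducibility by a linearly convergent iteration]
{Reducibility under unbounded quasi-periodic forcing by a linearly
convergent iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bambusi and Graffi
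on the diagonalization of $\ii\dot\psi=(A+\eps P(\om t))\psi$, where the
eigenvalues of $A$ grow like $i^d$ and $P$ is analytic, quasi-periodic and
of order $\delta<d-1$. Each step only halves the perturbation. For this it
is enough to divide by the spectral gap outside a finite block, and to use an
integrating factor inside it, so that neither Kuksin's lemma nor any of its
later substitutes is needed. The iteration is done at fixed frequency, without
Lipschitz norms. The measure estimate follows from one identity which compares
two frequencies.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This note is about the equation
\begin{equation}\label{eq}
\ii\dot\psi(t)=\bigl(A+\eps P(\om t)\bigr)\psi(t),\qquad
\om\in\Pi:=[0,1]^n,\quad \eps\in\R ,
\end{equation}
posed in a separable Hilbert space $\cH$. We make three assumptions.
\begin{itemize}
\item[A1] $A$ is self-adjoint and has an orthonormal basis of eigenvectors
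$e_i$, with eigenvalues $0<\lambda_1<\lambda_2<\cdots$. For some $d>1$ one has
$\lambda_i\sim i^d$, in the sense that, with a constant $0<c\le1$,
\begin{equation}\label{gap}
\lambda_i\le c^{-1}i^d,\qquad |\lambda_i-\lambda_j|\ge c\,|i^d-j^d| .
\end{equation}
\item[A2] For each $\phi\in\T^n=\R^n/2\pi\Z^n$, $P(\phi)$ is a symmetric
operator whose domain contains $\Dom(A)$.
\item[A3] For some $0\le\delta<d-1$, the operator $A^{-\delta/d}P(\phi)$ is
bounded and depends analytically on $\phi\in\T^n$ in the operator norm.
\end{itemize}
We give a new proof of the main theorem of Bambusi and Graffi \cite{BG}.

\begin{theorem}\label{main}
Assume A1--A3. There are constants $\eps_*,C>0$ and a function
$\kappa:\Pi\to[0,1]$, all independent of $\eps$, with $|\{\kappa<t\}|\le Ct$
for $t>0$, such that the following holds. For $0<|\eps|<\eps_*$ there are a
Borel set $\Pi^\eps\subset\{\kappa\ge|\eps|^{1/2}\}$ and, for each
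$\om\in\Pi^\eps$, unitary operators $U_\eps(\phi)$, $\phi\in\T^n$, such that:
\begin{itemize}
\item[T1] $U_\eps$ is analytic on $\T^n$ in the operator norm. In particular
$t\mapsto U_\eps(\om t)$ is analytic and quasi-periodic.
\item[T2] $U_\eps(\phi)$ maps $\Dom(A)$ onto itself, and the substitution
$\psi=U_\eps(\om t)\chi$ turns \eqref{eq} into
\begin{equation}\label{diag}
\ii\dot\chi=A_\infty(\om t)\chi,\qquad
A_\infty(\phi)=\diag\bigl(\lambda_i^\infty+\mu_i^\infty(\phi)\bigr),
\end{equation}
where the $\lambda_i^\infty$ are real numbers and the $\mu_i^\infty$ are
real-valued analytic functions of mean zero.
\item[T3] $|\Pi\setminus\Pi^\eps|\to0$ as $\eps\to0$, and
\[
\|1-U_\eps(\phi)\|\le\frac{C}{\kappa(\om)}|\eps|,\qquad
|\lambda_i^\infty-\lambda_i|\le Ci^\delta|\eps|,\qquad
|\mu_i^\infty(\phi)|\le Ci^\delta|\eps| .
\]
\end{itemize}
\end{theorem}

The consequences for the dynamics and for the Floquet spectrum are read off
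from \eqref{diag}, as in \cite{BG}.

\begin{corollary}\label{cor}
For $0<|\eps|<\eps_*$ and $\om\in\Pi^\eps$, all solutions of \eqref{eq} are
almost periodic. The Floquet Hamiltonian
$K_F=-\ii\om\cdot\partial_\phi+A+\eps P(\phi)$ has an orthonormal basis of
eigenfunctions in $L^2(\T^n;\cH)$, with eigenvalues
$\lambda_j^\infty+\om\cdot k$, $j\ge1$, $k\in\Z^n$.
\end{corollary}

\begin{remark}\label{reading}
Two points which are implicit in the statement of \cite{BG} have been spelled
out. First, the gap bound in \eqref{gap} is the meaning given there to
$\lambda_i\sim i^d$ (see condition H1.a of that paper). Second, the constant in
the bound for $1-U_\eps$ depends on the Diophantine constant of $\om$, here
called $\kappa(\om)$, as it does in the proof in \cite{BG}. Neither point can be
avoided: by Lemma \ref{rabi} the theorem is false if one only assumes
$\lambda_i/i^d\to1$, and also if one asks for a constant independent of $\om$.
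\end{remark}

\begin{remark}
\begin{enumerate}
\item The proof in \cite{BG} is a quadratic KAM iteration in norms which are
Lipschitz in $\om$. Its homological equation has large variable coefficients,
and is solved by quoting a lemma of Kuksin \cite{Ku} (see also \cite{KP}). Liu
and Yuan \cite{LY} proved another estimate for this equation, which also covers
$\delta=d-1$. A third one is based on a reparametrization of time; the three are
reviewed in \cite[Sect.~1.4]{WY}. For Schr\"odinger operators one can instead
regularize $P$ by pseudodifferential calculus before starting the iteration
\cite{Ba}. This allows perturbations of higher order, but needs symbols and does
not apply under A1--A3 alone.

\item The present proof requires no estimate of this kind. Outside a finite
block we solve no differential equation at all, and inside the block the trivial
bound for an explicit formula suffices. Moreover no dependence on $\om$ is
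carried through the iteration. The only theorem quoted is the Kato--Rellich
theorem. The endpoint $\delta=d-1$, which is not part of the theorem of
\cite{BG}, is not covered.

\item Several ingredients are borrowed. Keeping the time dependent diagonal in
the normal form is Kuksin's idea, used in \cite{BG}. Division by the
instantaneous gap is the first order form of Howland's adiabatic method
\cite{Ho}, which in \cite{DS,DLSV} precedes a separate KAM iteration. Our two
matrix norms are weighted versions of those of \cite{DLSV}. Fourier truncation,
with separate treatment of small and large gaps, occurs in \cite{LY}, which is
the closest earlier proof. KAM schemes with geometric convergence are due to
R\"ussmann \cite{Ru}; see also \cite{Po} and, for cocycles, \cite{CM}. Lemma
\ref{two} is a finite difference form of the Hellmann--Feynman formula, and
Lipschitz dependence on the frequency is obtained a posteriori, by other means,
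in \cite{FLS}. What appears to be new is the observation that a slow iteration
makes the adiabatic division a sufficient solution of the homological equation,
together with the use of Lemma \ref{two} in place of Lipschitz norms.
\end{enumerate}
\end{remark}

\section{The formal construction}

This section only explains the scheme. One step is estimated in Sect.~3 and
iterated in Sect.~4; the auxiliary lemmas are proved in Sect.~5.

We identify $\cH$ with $\ell^2$ by means of the basis $e_i$, and put
$\partial_\om=\om\cdot\partial_\phi$. For a diagonal matrix $D=\diag(a_j(\phi))$
define $\cL_DX=DX-XD-\ii\partial_\om X$, that is,
\[
(\cL_DX)_{ij}=(a_i-a_j-\ii\partial_\om)X_{ij}.
\]
If $X$ is anti-Hermitian, the substitution $\psi=e^{X(\om t)}\chi$ changes a
Hamiltonian $D+Q$ into $D+Q+\cL_DX$, up to quadratic terms. Usually one asks
that $Q+\cL_DX$ be diagonal. We ask only that its off-diagonal entries be four
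times smaller than those of $Q$.

Fix $N$. If $i\ne j$ and $\max(i,j)>N$, the gap $a_i-a_j$ is at least of order
$N^{d-1}$, and we take $X_{ij}=-Q_{ij}/(a_i-a_j)$. The error is
$-\ii\partial_\om X_{ij}$. It is small enough if we give up an amount of order
$N^{1-d}$ of the width of analyticity. If $i,j\le N$, we remove the oscillating
part of $a_i-a_j$ by an integrating factor. On a complex strip this costs a
factor $e^{CN^\delta}$.

At step $l$ the perturbation has size $2^{-l}\eps$. Thus we need a sequence
$N_l$ with
\[
\sum_l N_l^{1-d}<\infty,\qquad N_l^\delta=o(l).
\]
The choice $N_l\sim l^q$ works if $q\delta<1<q(d-1)$, and such a $q$ exists
exactly when $\delta<d-1$.

\section{Halving the size of the perturbation}

We begin with the norms. For $k\in\Z^n$, $|k|$ is the $\ell^1$ norm; for
frequency vectors, $|v|$ is the maximum norm. For
$f=\sum_k\hat f_ke^{\ii k\cdot\phi}$ let $|f|_r=\sum_k|\hat f_k|e^{r|k|}$, and
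let $T_Kf$ be the part of the series with $|k|\le K$. Then
$|fg|_r\le|f|_r|g|_r$, $|\bar f|_r=|f|_r$ and, for $0<\sigma\le r$,
\begin{equation}\label{cauchy}
|\partial_vf|_{r-\sigma}\le\frac{|v|}{2\sigma}|f|_r,\qquad
|f-T_Kf|_{r-\sigma}\le e^{-K\sigma}|f|_r .
\end{equation}
For matrices of such functions we use one norm for perturbations and another for
transformations:
\begin{gather*}
[M]_r=\sup_{i,j}\frac{|M_{ij}|_r}{(ij)^{\delta/2}},\\
\|X\|_r=\max\Bigl\{\sup_i\sum_j|X_{ij}|_r\,(j/i)^{\delta/2},\
\sup_j\sum_i|X_{ij}|_r\,(i/j)^{\delta/2}\Bigr\}.
\end{gather*}
Their elementary properties, listed in Lemma \ref{norms}, will be used freely.
The words real, Hermitian and unitary always refer to real $\phi$.

By A3 the Fourier coefficients of $A^{-\delta/d}P$ are $O(e^{-2s|k|})$ in norm,
for some $s>0$. Hence $|P_{ij}|_s\le Ci^\delta$. By symmetry also
$|P_{ij}|_s\le Cj^\delta$, so $[P]_s<\infty$. Dividing $P$ and multiplying $\eps$
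by $\pm\max\{1,[P]_s\}$, we may assume that
\[
[P]_s\le1,\qquad \eps>0 .
\]
From \eqref{gap} we get
\begin{equation}\label{gap2}
|\lambda_i-\lambda_j|\ge c\,|i-j|\max(i,j)^{d-1},
\end{equation}
and therefore, since $\max(i,j)\ge|i-j|$ and $d-\delta>1$,
\begin{equation}\label{S}
S:=\sup_i\sum_{j\ne i}\frac{j^\delta}{|\lambda_i-\lambda_j|}
\le\frac2c\sum_{m\ge1}m^{\delta-d}<\infty .
\end{equation}

Next we fix the parameters. Choose $q$ with $q\delta<1<q(d-1)$, put $s_0=s$ and,
for $l\ge0$,
\begin{gather*}
\eps_l=2^{-l}\eps,\qquad N_l=N_0(l+1)^q,\qquad K_l=N_l^{2d},\\
\sigma_l=4c^{-1}N_l^{1-d},\qquad s_{l+1}=s_l-\sigma_l .
\end{gather*}
Here $N_0\ge2$ is fixed so large that $\sum_l\sigma_l\le s/2$. The divisors met
at step $l$ are indexed by the finite set
\[
I_l=\{(i,j,k):\ i,j\le N_l,\ |k|\le K_l,\ (i-j,k)\ne(0,0)\}.
\]
With $\tau=2dn+d+1$ we have
\begin{equation}\label{count}
N_l^{-\tau}\,\#I_l\le3^nN_l^{1-d},\qquad \sum_lN_l^{1-d}<\infty .
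\end{equation}
On the other hand, $q\delta<1$ gives
\begin{equation}\label{b}
\sum_lb_l<\infty,\qquad\text{where } b_l:=2^{-l}N_l^{\tau+\delta+1}e^{4N_l^\delta}.
\end{equation}
From now on the constants $C$, and the meaning of ``$\eps$ small'', depend only
on $A$, $P$ and the choices just made. They do not depend on $l$, $\om$, $\eps$
or the matrix indices.

The function in Theorem \ref{main} is
\[
\kappa(\om)=\min\Bigl\{1,\ \inf_{l\ge0}\ \min_{(i,j,k)\in I_l}
N_l^\tau\,|\om\cdot k+\lambda_i-\lambda_j|\Bigr\}.
\]
If $t\le c$, a triple in $I_l$ contributes nothing to $\{\kappa<t\}$ when $k=0$,
and a set of measure at most $2tN_l^{-\tau}$ when $k\ne0$. By \eqref{count},
$|\{\kappa<t\}|\le Ct$; for $t>c$ this is trivial.

In the rest of this section we fix $l\ge0$ and a frequency $\om$ with
$\kappa=\kappa(\om)\ge\sqrt\eps$. We consider a Hamiltonian $D_l+P_l$ with the
following properties.
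\begin{itemize}
\item[H1] $D_l=\diag(a_j^l)$, where $a_j^l=\lambda_j^l+\partial_\om F_j^l$, the
numbers $\lambda_j^l$ and the functions $F_j^l$ are real, and
\[
|a_j^l-\lambda_j|_{s_l}\le2\eps j^\delta,\qquad |F_j^l|_{s_l}\le j^\delta .
\]
\item[H2] $P_l$ is Hermitian and $[P_l]_{s_l}\le\eps_l$.
\item[H3] $|\om\cdot k+\lambda_i^l-\lambda_j^l|\ge\frac12\kappa N_l^{-\tau}$ for
all $(i,j,k)\in I_l$.
\end{itemize}
If $8\eps\le c$, then H1 and \eqref{gap2} imply
\begin{equation}\label{half}
|(a_i^l-a_j^l)-(\lambda_i-\lambda_j)|_{s_l}\le\tfrac12|\lambda_i-\lambda_j| .
\end{equation}
The part of $P_l$ to be added to $D_l$ is
$Z_l=\diag\bigl(T_{K_l}(P_l)_{jj}\bigr)$.

\begin{lemma}\label{hom}
Assume H1--H3 and $8\eps\le c$. There is an anti-Hermitian matrix $X_l$ such
that, with $R=\cL_{D_l}X_l+P_l-Z_l$,
\[
\|X_l\|_{s_l}\le Cb_l\,\eps/\kappa,\qquad [R]_{s_{l+1}}\le\eps_l/4 .
\]
\end{lemma}

\begin{proof}
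We omit the index $l$ from $X,a_j,F_j,N,K,\sigma$. We define $X_{ij}$ for
$i\le j$ and put $X_{ji}=-\overline{X_{ij}}$; then $R_{ji}=\overline{R_{ij}}$.
Write $p=(P_l)_{ij}$. In each of three cases we show that
$|R_{ij}|_{s_{l+1}}\le\frac14|p|_{s_l}$. Note that $K\sigma\ge4N^{d+1}$ and
$N\ge2$, so
\begin{equation}\label{tail}
e^{4N^\delta-K\sigma}\le\tfrac14 .
\end{equation}

\emph{Case $i=j$.} Put $X_{jj}=0$. Then $R_{jj}=p-T_Kp$, and \eqref{cauchy},
\eqref{tail} apply.

\emph{Case $i<j$, $j>N$.} Put $X_{ij}=-p/(a_i-a_j)$, so that
$R_{ij}=-\ii\partial_\om X_{ij}$. By \eqref{half} and the geometric series,
\begin{equation}\label{high}
|X_{ij}|_{s_l}\le\frac{2|p|_{s_l}}{|\lambda_i-\lambda_j|}.
\end{equation}
By \eqref{gap2}, $|\lambda_i-\lambda_j|\ge cN^{d-1}=4/\sigma$. Hence
$|X_{ij}|_{s_l}\le\frac\sigma2|p|_{s_l}$, and \eqref{cauchy} gives the claim.

\emph{Case $i<j\le N$.} Let $G=e^{\ii(F_i-F_j)}$. Then
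$|G^{\pm1}|_{s_l}\le e^{2N^\delta}$ and, for every smooth $f$,
\[
(a_i-a_j-\ii\partial_\om)(G^{-1}f)
=G^{-1}(\lambda_i^l-\lambda_j^l-\ii\partial_\om)f .
\]
Therefore the choice
\[
X_{ij}=-G^{-1}\sum_{|k|\le K}
\frac{\widehat{(Gp)}_k\,e^{\ii k\cdot\phi}}{\om\cdot k+\lambda_i^l-\lambda_j^l}
\]
gives $R_{ij}=G^{-1}(1-T_K)(Gp)$, and \eqref{cauchy}, \eqref{tail} apply again.
By H3,
\begin{equation}\label{low}
|X_{ij}|_{s_l}\le2\kappa^{-1}N^\tau e^{4N^\delta}|p|_{s_l}.
\end{equation}

It remains to sum. The bounds \eqref{high} and \eqref{low} hold for $X_{ji}$ too,
and the two suprema in $\|X\|_{s_l}$ are equal. Since
$|(P_l)_{ij}|_{s_l}(j/i)^{\delta/2}\le\eps_lj^\delta$ for all $i,j$, \eqref{S}
yields
\[
\|X\|_{s_l}\le\eps_l\bigl(2S+2\kappa^{-1}N^{\tau+\delta+1}e^{4N^\delta}\bigr)
\le(2S+2)\,b_l\,\eps/\kappa .\qedhere
\]
\end{proof}

\begin{lemma}\label{step}
Assume H1--H3, let $\eps$ be small, and put $V_l=e^{X_l}$. Then
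\begin{equation}\label{newP}
P_{l+1}:=V_l^*\bigl(\cL_{D_l}V_l+P_lV_l\bigr)-Z_l
\end{equation}
is Hermitian, and $[P_{l+1}]_{s_{l+1}}\le\eps_l/2$.
\end{lemma}

\begin{proof}
Write $\cL=\cL_{D_l}$ and take all norms at width $s_{l+1}$. We have
$[\cL X_l]\le[P_l-Z_l]+[R]\le2\eps_l$ and
\[
P_{l+1}=R+(V_l^*\cL V_l-\cL X_l)+(V_l^*P_lV_l-P_l).
\]
By Lemma \ref{exp}, $P_{l+1}$ is Hermitian and
$[P_{l+1}]\le\frac14\eps_l+3(e^{2\|X_l\|}-1)\eps_l$. Finally
$\|X_l\|\le Cb_l\sqrt\eps$, and $b_l$ is bounded by \eqref{b}.
\end{proof}

\section{Iteration}

We start from
\[
\Pi_0=\{\kappa\ge\sqrt\eps\},\qquad D_0=A,\qquad F_j^0=0,\qquad
P_0=\eps P,\qquad U_0=1 .
\]
Suppose that $D_l,P_l,U_l$ are defined, and satisfy H1 and H2, for each
$\om\in\Pi_l$. For $(i,j,k)\in I_l$ let $\cR^l_{ijk}$ be the set of
$\om\in\Pi_l$ at which the corresponding inequality in H3 fails. Put
\[
\Pi_{l+1}=\Pi_l\setminus\bigcup_{(i,j,k)\in I_l}\overline{\cR^l_{ijk}} .
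\]
Because we remove closures, all the $\Pi_l$ are Borel sets. For
$\om\in\Pi_{l+1}$ condition H3 holds. We then define $P_{l+1}$ by \eqref{newP},
and
\[
D_{l+1}=D_l+Z_l,\qquad U_{l+1}=U_lV_l .
\]

\begin{proposition}\label{iter}
If $\eps$ is small, the construction continues for all $l$. For $\om\in\Pi_l$,
conditions H1 and H2 hold, $U_l$ is unitary,
\begin{equation}\label{U}
\|U_l-1\|_{s_l}\le C\eps/\kappa\le C\sqrt\eps ,
\end{equation}
and, entry by entry,
\begin{equation}\label{conj}
(A+\eps P)U_l-\ii\partial_\om U_l=U_l(D_l+P_l).
\end{equation}
\end{proposition}

\begin{proof}
All this is clear for $l=0$. Assume it up to $l$, and let $\om\in\Pi_{l+1}$.
Lemma \ref{step} gives H2 at step $l+1$.

The function $a_j^{l+1}-a_j^l=T_{K_l}(P_l)_{jj}$ is real. Let
$\lambda_j^{l+1}-\lambda_j^l$ be its mean, and obtain $F_j^{l+1}-F_j^l$ by
dividing its other Fourier coefficients by $\ii\om\cdot k$. By H3 for the triples
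$(1,1,k)$,
\begin{equation}\label{incr}
\begin{gathered}
|a_j^{l+1}-a_j^l|_{s_l}\le\eps_lj^\delta,\\
|F_j^{l+1}-F_j^l|_{s_l}\le2\kappa^{-1}N_l^\tau\eps_lj^\delta
\le2\sqrt\eps\,b_lj^\delta .
\end{gathered}
\end{equation}
Adding these bounds over the steps $0,\dots,l$ and using \eqref{b}, we get H1 at
step $l+1$. In the same way, \eqref{U} follows from Lemma \ref{hom}, \eqref{b}
and
\[
\|U_{l+1}-1\|_{s_{l+1}}\le\exp\Bigl(\sum_{m\le l}\|X_m\|_{s_m}\Bigr)-1 .
\]

Finally, \eqref{conj} says that $(\cL_A+\eps P)U_l=U_l(D_l-A+P_l)$. In
particular $[\cL_AU_l]_{s_l}$ is finite. So is $[\cL_AV_l]_{s_{l+1}}$, because
\[
\cL_AV_l+(D_l-A)V_l=\cL_{D_l}V_l+V_l(D_l-A).
\]
The Leibniz rule of Lemma \ref{exp} and \eqref{newP} now give
\begin{align*}
(\cL_A+\eps P)(U_lV_l)&=U_l\bigl(\cL_AV_l+(D_l-A+P_l)V_l\bigr)\\
&=U_lV_l\,(P_{l+1}+Z_l+D_l-A),
\end{align*}
which is \eqref{conj} at step $l+1$.
\end{proof}

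\begin{proposition}\label{meas}
The set $\Pi^\eps:=\bigcap_l\Pi_l$ satisfies $|\Pi\setminus\Pi^\eps|\to0$ as
$\eps\to0$.
\end{proposition}

\begin{proof}
Fix $(i,j,k)\in I_l$ and write $\cR=\cR^l_{ijk}$. If $k=0$, then $\cR$ is empty,
by \eqref{half} and the definition of $\kappa$. It is also empty if
$8\sqrt\eps N_l^{\tau+\delta}\le1$. Indeed, in that case H1 shows that the
divisor in H3 differs from the unperturbed one by at most
$4\eps N_l^\delta\le\frac12\kappa N_l^{-\tau}$.

Let now $k\ne0$ and $\om,\om'\in\cR$. At both points the divisor has modulus less
than $\frac12N_l^{-\tau}$. Subtracting and using Lemma \ref{two}, we find
\[
|(\om-\om')\cdot k|\le N_l^{-\tau}+C\sqrt\eps\,|\om-\om'|+C\eps_lN_l^\delta
\le2N_l^{-\tau}+\tfrac12|\om-\om'|
\]
for small $\eps$, since $\eps_lN_l^{\tau+\delta}\le\eps b_l$. This inequality
extends to $\om,\om'\in\overline\cR$. Choose $m$ with $k_m\ne0$. Then
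$\overline\cR$ meets each line parallel to the $m$-th axis in a set of diameter
at most $4N_l^{-\tau}$, so $|\overline\cR|\le4N_l^{-\tau}$. By \eqref{count},
\[
|\Pi\setminus\Pi^\eps|\le C\sqrt\eps
+4\cdot3^n\sum_{l:\ 8\sqrt\eps N_l^{\tau+\delta}>1}N_l^{1-d}.
\]
The last sum is a tail of a fixed convergent series, and its first index tends to
infinity as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\om\in\Pi^\eps$. Since $\sum_l\|X_l\|_{s/2}<\infty$, the $U_l$ converge in
$\|\cdot\|_{s/2}$ to a matrix $U=U_\eps$, and $\|U-1\|_{s/2}\le C\eps/\kappa$. By
Lemma \ref{norms}, $U$ is unitary and analytic. By \eqref{incr}, $a_j^l$ and
$F_j^l$ converge in $|\cdot|_{s/2}$ to real functions $a_j^\infty$ and
$F_j^\infty$, with
\[
a_j^\infty=\lambda_j^\infty+\mu_j^\infty,\qquad
\mu_j^\infty=\partial_\om F_j^\infty,\qquad
|\lambda_j^\infty-\lambda_j|+|\mu_j^\infty|_{s/2}\le2\eps j^\delta .
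\]
Together with Proposition \ref{meas}, this proves T1 and T3.

To prove T2, fix a real $\phi$ and put $H=A+\eps P(\phi)$. By A2 and A3,
$\|Px\|\le C\|A^{\delta/d}x\|$ on $\Dom(A)$. The Kato--Rellich theorem says that
$A+B$ is self-adjoint on $\Dom(A)$ if $B$ is symmetric there and
$\|Bx\|\le\frac12\|Ax\|$. For small $\eps$ it applies both to $H$ and to
$A_\infty$. Letting $l\to\infty$ in \eqref{conj}, we get
\[
\langle Hx,Uy\rangle=\langle U^*x,A_\infty y\rangle
+\langle x,\ii(\partial_\om U)y\rangle
\]
for finite sequences $x,y$, and hence by continuity for all $x,y\in\Dom(A)$. The
operator $\partial_\om U$ is bounded. Thus the self-adjointness of $H$ gives
$Uy\in\Dom(A)$, and that of $A_\infty$ gives $U^*x\in\Dom(A)$. So $U$ maps
$\Dom(A)$ onto itself, and $HU-\ii\partial_\om U=UA_\infty$ on $\Dom(A)$. This is
T2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For each $\phi$ the vectors $w_j(\phi)=e^{-\ii F_j^\infty(\phi)}U(\phi)e_j$ form
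an orthonormal basis of $\cH$, and $K_Fw_j=\lambda_j^\infty w_j$. The functions
$(2\pi)^{-n/2}e^{\ii k\cdot\phi}w_j$ are the required eigenfunctions. The
solutions of \eqref{eq} are the series
$\sum_jc_je^{-\ii\lambda_j^\infty t}w_j(\om t)$ with $(c_j)\in\ell^2$, which
converge uniformly in $t$.
\end{proof}

\section{Technical lemmas}

\begin{lemma}\label{norms}
Let $r\ge0$.
\begin{enumerate}
\item The matrices with $\|X\|_r<\infty$ form a Banach algebra, with $\|1\|_r=1$
and $\|X^*\|_r=\|X\|_r$.
\item Both $[XM]_r$ and $[MX]_r$ are at most $\|X\|_r[M]_r$.
\item For real $\phi$, the norm of $X(\phi)$ on $\ell^2$ is at most $\|X\|_0$. If
$\|X\|_r<\infty$ for some $r>0$, then $X$ is analytic on $\T^n$ in the operator
norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_j=j^{\delta/2}$. Then $\|X\|_r$ is the least $x$ such that
\[
\sum_m|X_{im}|_r\,\rho_m\le x\rho_i,\qquad
\sum_m\rho_m|X_{mj}|_r\le x\rho_j\qquad\text{for all }i,j .
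\]
Inserting these inequalities in the definition of the matrix product gives (1)
and (2). All the sums converge absolutely, so the products are associative. By
the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_{i,j}|X_{ij}u_iv_j|\Bigr)^2\le
\sum_{i,j}|X_{ij}|\frac{\rho_j}{\rho_i}|u_i|^2\
\sum_{i,j}|X_{ij}|\frac{\rho_i}{\rho_j}|v_j|^2
\le\|X\|_0^2\|u\|^2\|v\|^2 .
\]
This is the first part of (3). Applied to the $k$-th Fourier coefficient of $X$,
it bounds the norm of that coefficient by $e^{-r|k|}\|X\|_r$, which gives the
second part.
\end{proof}

\begin{lemma}\label{exp}
Take all norms at a width $r>0$. Let $\cL=\cL_D$, where $D=\diag(a_j)$ with $a_j$
real and $|a_j|_r<\infty$.
\begin{enumerate}
\item If $\|X\|,\|Y\|,[\cL X],[\cL Y]$ are finite, then
$\cL(XY)=(\cL X)Y+X\cL Y$.
\item Let $X$ be anti-Hermitian, with $x=\|X\|$ and $[\cL X]$ finite. Then
$V=e^X$ is unitary, $[\cL V]$ is finite, $V^*\cL V$ is Hermitian, and
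\[
[V^*\cL V-\cL X]\le(e^{2x}-1)[\cL X],\qquad [V^*MV-M]\le(e^{2x}-1)[M].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $a_i-a_j=(a_i-a_m)+(a_m-a_j)$, the rule holds for each term of
$\sum_mX_{im}Y_{mj}$. The series involved converge absolutely in $|\cdot|_r$, so
by \eqref{cauchy} we may differentiate term by term.

(2) We have $V^*=e^{-X}$ and $\|V^{\pm1}-1\|\le e^x-1$, which gives the last
inequality. By (1), $[\cL(X^m)]\le mx^{m-1}[\cL X]$. Summing the exponential
series, we get $[\cL V-\cL X]\le(e^x-1)[\cL X]$ and $[\cL V]\le e^x[\cL X]$. The
first inequality follows from
\[
V^*\cL V-\cL X=(V^*-1)\cL V+(\cL V-\cL X).
\]
Finally $(\cL V)^*=-\cL(V^*)$, and (1) applied to $V^*V=1$ gives
$(V^*\cL V)^*=-\cL(V^*)V=V^*\cL V$.
\end{proof}

The next lemma is all we need to know about the dependence on $\om$. It uses only
the conclusions of Proposition \ref{iter}.

\begin{lemma}\label{two}
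If $\eps$ is small, then for all $l$, $j$ and all $\om,\om'\in\Pi_l$,
\[
|\lambda_j^l(\om)-\lambda_j^l(\om')|\le C\sqrt\eps\,|\om-\om'|+C\eps_lj^\delta .
\]
\end{lemma}

\begin{proof}
Let $u$ and $z$ be the $j$-th columns of $U_l$ and $U_lP_l$, and let $a=a_j^l$,
all at the frequency $\om$. Primes denote the same objects at $\om'$. We work
with real $\phi$, and $\langle u,v\rangle=\sum_m\bar u_mv_m$. By \eqref{conj},
\begin{align*}
(\lambda_m-a)u_m+\eps(Pu)_m-\ii\partial_\om u_m&=z_m,\\
(\lambda_m-a')u'_m+\eps(Pu')_m-\ii\partial_{\om'}u'_m&=z'_m .
\end{align*}
By \eqref{U} we may assume $\|U_l\|_{s_l}\le2$. Hence, with or without primes,
\begin{equation}\label{cols}
\sum_mm^{\delta/2}|u_m|_{s/2}\le2j^{\delta/2},\qquad
|z_m|\le2\eps_l(mj)^{\delta/2}.
\end{equation}
Multiply the second equation by $\bar u_m$, subtract the complex conjugate of the
first multiplied by $u'_m$, and sum over $m$. The terms with $\lambda_m$ cancel
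before summation. Those with $P$ cancel after summation, since $P$ is Hermitian
and the double series converges absolutely by \eqref{cols}. With
$y=\langle u,u'\rangle$, what remains is
\begin{equation}\label{HF}
(a-a')\,y=\ii\partial_\om y+\ii\langle u,\partial_{\om'-\om}u'\rangle
+\langle u,z'\rangle-\langle z,u'\rangle .
\end{equation}
By \eqref{cols}, the last two terms are each at most $4\eps_lj^\delta$ in
modulus. By \eqref{cauchy} applied to $U_l'-1$, and by \eqref{U}, the second term
is at most $C\sqrt\eps\,|\om-\om'|$ in modulus. Again by \eqref{U},
$|y-1|\le\frac12$. So $\log y$ is a smooth function on $\T^n$, and
$y^{-1}\partial_\om y=\partial_\om\log y$ has mean zero. Now divide \eqref{HF} by
$y$ and average over $\T^n$. The mean of $a-a'$ is
$\lambda_j^l(\om)-\lambda_j^l(\om')$.
\end{proof}

The last lemma is not used in the proof of the theorem. It justifies Remark
\ref{reading}.

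\begin{lemma}\label{rabi}
Theorem \ref{main} becomes false if \eqref{gap} is replaced by
$\lambda_i/i^d\to1$. It also becomes false if $C/\kappa(\om)$ in T3 is replaced
by a constant independent of $\om$ and $\eps$.
\end{lemma}

\begin{proof}
Take $n=1$, $d=2$, $\delta=0$. Suppose that $Pe_j=e^{\ii k\phi}e_i$ and
$Pe_i=e^{-\ii k\phi}e_j$ for some $i\ne j$, and put
$\Delta=k\om+\lambda_i-\lambda_j$. The pair $(\psi_i,e^{\ii k\om t}\psi_j)$ solves
a $2\times2$ system with constant coefficients. Solving it with $\psi(0)=e_i$
gives Rabi's formula $\sup_t|\psi_j(t)|=2|\eps|(4\eps^2+\Delta^2)^{-1/2}$. On the
other hand, T2 implies $|\psi_j(t)|\le2\sup_\phi\|1-U_\eps(\phi)\|$. Hence
\[
\sup_\phi\|1-U_\eps(\phi)\|\ge|\eps|\,(4\eps^2+\Delta^2)^{-1/2}.
\]

For the first claim take $\lambda_1=1$, $\lambda_{2m}=4m^2$ and
$\lambda_{2m+1}=4m^2+1/m$. Let $P$ be the constant operator which annihilates
$e_1$ and exchanges $e_{2m}$ with $e_{2m+1}$. Letting $m\to\infty$, we get
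$\sup_\phi\|1-U_\eps\|\ge\frac12$ for every $\om$ and every $\eps\ne0$.

For the second take $\lambda_1=7/2$, $\lambda_m=m^2$ for $m\ge2$,
$(i,j,k)=(1,2,1)$, and $Pe_m=0$ for $m\ge3$. A uniform bound $C|\eps|$ would force
$4\eps^2+(\om-\frac12)^2\ge C^{-2}$ on $\Pi^\eps$. For small $\eps$ this excludes
a fixed interval around $\frac12$, so $|\Pi\setminus\Pi^\eps|$ cannot tend to
zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} D.~Bambusi, \emph{Reducibility of 1-d Schr\"odinger equation with
time quasiperiodic unbounded perturbations, I}, Trans. Amer. Math. Soc.
\textbf{370} (2018); arXiv:1606.04494.

\bibitem{BG} D.~Bambusi, S.~Graffi, \emph{Time quasi-periodic unbounded
perturbations of Schr\"odinger operators and KAM methods}, Comm. Math. Phys.
\textbf{219} (2001), 465--480; arXiv:math-ph/0010002.

\bibitem{CM} C.~Chavaudret, S.~Marmi, \emph{Reducibility of cocycles under a
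Brjuno--R\"ussmann arithmetical condition}, arXiv:1107.4704.

\bibitem{DLSV} P.~Duclos, O.~Lev, P.~\v S\v tov\'\i\v cek, M.~Vittot,
\emph{Progressive diagonalization and applications}, arXiv:math-ph/0405014.

\bibitem{DS} P.~Duclos, P.~\v S\v tov\'\i\v cek, \emph{Floquet Hamiltonians with
pure point spectrum}, Comm. Math. Phys. \textbf{177} (1996).

\bibitem{FLS} E.~Fontich, R.~de la Llave, Y.~Sire, \emph{Construction of
invariant whiskered tori by a parameterization method. Part I: Maps and flows in
finite dimensions}, arXiv:0903.0311.

\bibitem{Ho} J.~S.~Howland, \emph{Floquet operators with singular spectrum, I,
II}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{50} (1989).

\bibitem{KP} T.~Kappeler, J.~P\"oschel, \emph{KdV \& KAM}, Springer, Berlin,
2003.

\bibitem{Ku} S.~B.~Kuksin, \emph{On small-denominators equations with large
variable coefficients}, Z. Angew. Math. Phys. \textbf{48} (1997), 262--271.

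\bibitem{LY} J.~Liu, X.~Yuan, \emph{Spectrum for quantum Duffing oscillator and
small-divisor equation with large-variable coefficient}, Comm. Pure Appl. Math.
\textbf{63} (2010), 1145--1172.

\bibitem{Po} J.~P\"oschel, \emph{KAM \`a la R}, Regul. Chaotic Dyn. \textbf{16}
(2011), 17--23.

\bibitem{Ru} H.~R\"ussmann, \emph{KAM-iteration with nearly infinitely small
steps in dynamical systems of polynomial character}, Discrete Contin. Dyn. Syst.
Ser. S \textbf{3} (2010), 683--718.

\bibitem{WY} Y.~Wu, X.~Yuan, \emph{On the construction of almost periodic
solutions for the derivative nonlinear Schr\"odinger equation},
arXiv:2604.23202.

\end{thebibliography}

\end{document}
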